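\documentclass[parskip=half]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}
\newcommand{\Ombar}{\overline{\Omega}}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\tmax}{T_{\max}}
\newcommand{\defs}{\coloneqq}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\osc}{osc}

\title{Global classical solvability and boundedness in a model for tuberculosis granuloma formation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the homogeneous Neumann problem for the granuloma model
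\begin{align*}
\begin{cases}
u_t=D_u\Delta u-\chi_u\nabla\cdot(u\nabla v)-\gamma_uuv-\delta_uu+\beta_u,\\
v_t=D_v\Delta v+\rho_vv-\gamma_vuv+\mu_vw,\\
w_t=D_w\Delta w+\gamma_wuv-\alpha_wwz-\mu_ww,\\
z_t=D_z\Delta z-\chi_z\nabla\cdot(z\nabla w)+\alpha_zf(w)z-\delta_zz
\end{cases}
\end{align*}
in smooth, bounded domains. It has global classical solutions in every space dimension, for all positive parameters, all $f\in C^1$ and initial data of any size. If $\alpha_zf(0)<\delta_z$, then $u$, $w$ and $z$ eventually obey a uniform bound independent of the data. The component $v$ either does so as well, or $e^{-\rho_vt}v$ converges uniformly to a positive constant. Both cases occur.\\[2pt]
The proofs rest on a quantitative regularity estimate for chemotaxis--consumption systems with sources and, when $v$ grows, on a truncated relative energy functional.\\[5pt]
\textbf{Mathematics Subject Classification (MSC 2020):} 35K55 (primary), 35A01, 35B40, 35B65, 35Q92, 92C17 (secondary)
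\end{abstract}

\section{Introduction}
The typical lesion caused by \textit{Mycobacterium tuberculosis} is the granuloma, a cluster of immune cells gathered around the bacteria. It may confine the infection, but may also foster it \cite{Ram}. Two basic questions for a spatial model of this process are whether the clustering can lead to infinite densities, and which of the populations stay bounded.

We answer both for the model of Feng \cite{Feng}, in the form studied in \cite{FLM}:
\begin{align}\label{P}
\begin{cases}
u_t=D_u\Delta u-\chi_u\nabla\cdot(u\nabla v)-\gamma_uuv-\delta_uu+\beta_u&\text{in }\Omega\times(0,\infty),\\
v_t=D_v\Delta v+\rho_vv-\gamma_vuv+\mu_vw&\text{in }\Omega\times(0,\infty),\\
w_t=D_w\Delta w+\gamma_wuv-\alpha_wwz-\mu_ww&\text{in }\Omega\times(0,\infty),\\
z_t=D_z\Delta z-\chi_z\nabla\cdot(z\nabla w)+\alpha_zf(w)z-\delta_zz&\text{in }\Omega\times(0,\infty),\\
\partial_\nu u=\partial_\nu v=\partial_\nu w=\partial_\nu z=0&\text{on }\partial\Omega\times(0,\infty),\\
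(u,v,w,z)(\cdot,0)=(u_0,v_0,w_0,z_0)&\text{in }\Omega,
\end{cases}
\end{align}
where
\begin{align}\label{params}
D_u,D_v,D_w,D_z,\chi_u,\chi_z,\gamma_u,\gamma_v,\gamma_w,\mu_v,\mu_w,\alpha_w,\alpha_z,\delta_u,\delta_z,\rho_v,\beta_u>0.
\end{align}
Healthy macrophages ($u$) move towards bacteria ($v$), engulf them and thereby become infected macrophages ($w$). These release new bacteria. They also attract lymphocytes ($z$), which kill them and proliferate at the rate $\alpha_zf(w)$.

For $0\le f(w)\le w$, Fuest, Lankeit and Mizukami \cite{FLM} obtained global classical solutions in two dimensions and global weak solutions in three. Mizukami and Tanaka \cite{MT} single out two remaining problems: classical solvability for $n\ge3$, and boundedness. They solve both when $v_0$ and $w_0$ are small, the reproduction number is below $1$ and most parameters equal $1$.

Our first result needs none of these restrictions.

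\begin{thm}\label{T1}
Let $n\ge1$, let $\Omega\subset\R^n$ be a smooth, bounded domain, assume \eqref{params}, and let $f\in C^1(\R)$ and $q_0>n$. For all nonnegative
\begin{align}\label{init}
(u_0,v_0,w_0,z_0)\in C^0(\Ombar)\times W^{1,q_0}(\Omega)\times W^{1,q_0}(\Omega)\times C^0(\Ombar),
\end{align}
problem \eqref{P} has a global classical solution, which is unique in the class of Lemma~\ref{local}.
\end{thm}

These solutions need not be bounded, but they can fail to be so in only one way. We write $\overline\varphi\defs\frac1{|\Omega|}\io\varphi$.

\begin{thm}\label{T2}
In the setting of Theorem~\ref{T1}, let $\alpha_zf(0)<\delta_z$. There is $C>0$, depending only on $\Omega$, $f$ and the parameters, such that every solution satisfies
\begin{align*}
\limsup_{t\to\infty}\big(\|u(\cdot,t)\|_{L^\infty(\Omega)}+\|w(\cdot,t)\|_{L^\infty(\Omega)}+\|z(\cdot,t)\|_{L^\infty(\Omega)}\big)\le C
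\end{align*}
and exactly one of the following alternatives.
\begin{enumerate}[(i)]
\item $\limsup_{t\to\infty}\|v(\cdot,t)\|_{L^\infty(\Omega)}\le C$.
\item There is $\Lambda>0$ such that $e^{-\rho_vt}v\to\Lambda$ and $uv\to\frac{\beta_u}{\gamma_u}$ uniformly in $\Omega$ as $t\to\infty$.
\end{enumerate}
Alternative (ii) holds if and only if $\gamma_u\overline v(t)-\gamma_v\overline u(t)>\frac{\gamma_v\beta_u}{\rho_v}$ for some $t\ge0$.
\end{thm}

Thus, for all parameters, (ii) holds on a nonempty open set of data. Alternative (i) holds if $v_0=w_0=0$, and in the situation of \cite{MT}. The condition on $f(0)$ is satisfied by all $f$ admitted in \cite{FLM,MT}. It is also necessary, because $\overline z(t)=e^{(\alpha_zf(0)-\delta_z)t}\,\overline{z_0}$ if $v_0=w_0=0$. We make no claim about convergence in case (i), or about convergence of $w$ and $z$ in case (ii).

The estimates also cover the rough data considered in \cite{FLM}.

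\begin{cor}\label{C3}
Under the hypotheses of \cite[Theorem~1.2]{FLM}, problem \eqref{P} has a global weak solution in the sense of \cite[Definition~5.5]{FLM} which is classical in $\Ombar\times(0,\infty)$.
\end{cor}

\paragraph{Challenges compared to the system without sources.}
The pairs $(u,v)$ and $(z,w)$ both solve variants of
\begin{align}\label{pure}
u_t=\Delta u-\nabla\cdot(u\nabla v),\qquad v_t=\Delta v-uv.
\end{align}
For this system, the energy functional of \cite{DLM} leads to classical solutions in two and weak solutions in three dimensions \cite{W12}, and Tao's weighted $L^p$ estimate \cite{Tao} handles small signals. Recently, Shi, Wang and Yang proved global classical solvability for large data, first in $\R^3$ with Stokes coupling \cite{SWY1} and then for \eqref{pure} in bounded domains of any dimension \cite{SWY2}. They combine a normalised local entropy estimate, a heat kernel representation of the signal, a distinction between positive and vanishing signal, and an $\eps$-regularity criterion.

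Section~\ref{sec:3} follows this scheme, which is due to them. Their theorem does not apply to \eqref{P}, however, and three further difficulties arise.

First, the maximum principle bounds neither $v$ nor $w$. We bound $v$ in every dimension by exploiting the cancellation of $uv$ between the two signal equations, as is done for reaction--diffusion systems with mass control \cite{Pierre}. This gives only $L^p$ bounds for $w$. We therefore treat \eqref{pure} with unequal diffusivities and with a source that is merely in $L^{n+3}$.

Second, Theorem~\ref{T2} needs bounds that are uniform over all solutions and all time intervals. We obtain them by counting exceptional scales, instead of passing to a limit at a blow-up time. We prove $\eps$-regularity by a Campanato-type iteration whose constants are polynomial in the size of the signal.

Third, in case (ii) the signal is unbounded, so these bounds deteriorate as $t\to\infty$. In Section~\ref{sec:5} we use a truncated energy, taken relative to a solution of the linear equation. It shows that the mass of $u$ above a level of order $e^{-\rho_vt}$ decays at any prescribed exponential rate. This outweighs the polynomial constants.

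\section{Preliminaries}\label{sec:2}
We fix $\Omega$ and put $q\defs n+3$. All parabolic equations carry homogeneous Neumann conditions, and the constant $C$ may change from line to line. For $P=(x_0,t_0)\in\Ombar\times\R$ and $r\in(0,1]$ let
\[
Q_r=Q_r(P)\defs(B_r(x_0)\cap\Omega)\times(t_0-r^2,t_0).
\]
Its measure is comparable to $r^{n+2}$. For a given starting time $t_1$ and $d>0$ we write
\[
\I_dh(t)\defs\int_{t_1}^te^{d(t-s)\Delta}h(s)\,\mathrm ds.
\]
We use the following linear facts on time intervals of bounded length.
\begin{enumerate}[(L1)]
\item For $1\le p\le p_1\le\infty$ and $a=\frac n2(\frac1p-\frac1{p_1})$, the norm of $e^{t\Delta}\colon L^p\to L^{p_1}$ is at most $Ct^{-a}$. Those of $\nabla e^{t\Delta}$ and, by duality, $e^{t\Delta}\nabla\cdot$ are at most $Ct^{-1/2-a}$ \cite[Lemma~1.3]{W10}. Hence $\I_d$ is bounded from $L^p$ to $L^{p_1}$ in space-time if $\frac1p-\frac1{p_1}<\frac2{n+2}$, and $\nabla\I_d$ is bounded from $L^q$ to $L^\infty$.
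\item For $1<p<\infty$, $\Delta\I_d$ is bounded on $L^p$ in space-time \cite{LSU}. For $\vartheta\in(0,1)$, $\|\Delta e^{t\Delta}\varphi\|_{L^\infty}\le Ct^{-1+\vartheta/2}\|\varphi\|_{C^\vartheta}$ \cite[Chapter~3]{Lun}.
\item For $\delta\in(0,1)$, the Neumann heat kernel satisfies $G(x,y,dt)\ge r^{-n}/C(\delta,d)$ whenever $|x-y|\le r\le1$ and $\delta r^2\le t\le r^2$.
\item There is $\alpha\in(0,1]$ such that every weak solution of $\varphi_t=d\Delta\varphi$ in $Q_r$, with the Neumann condition on the part of the boundary lying in $\partial\Omega$, satisfies
\[
\sup_{Q_{\theta r}}|\varphi|+\theta^{-\alpha}\osc_{Q_{\theta r}}\varphi\le Cr^{-n-2}\iint_{Q_r}|\varphi|\qquad\text{for }\theta\in(0,\tfrac12].
\]
\end{enumerate}
Here (L3) and (L4) follow from the Gaussian bounds and the parabolic Harnack inequality for the Neumann problem \cite{GS}.

\begin{lem}\label{psi}
Let $R\in(0,1]$ and $\psi_t=d\Delta\psi+g$ in $\Omega\times(t_0-R^2,t_0)$, with $|\psi(\cdot,t_0-R^2)|\le K$ and $\|g\|_{L^q}\le K$. Then
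\[
|\psi|\le CK\qquad\text{and}\qquad\osc_{Q_r}\psi\le CK\big((r/R)^\alpha+R\big)\quad\text{for }r\le R/2.
\]
\end{lem}
\begin{proof}
By (L1), $|\I_dg|\le CKR^{2-(n+2)/q}\le CKR$. Apply the maximum principle and (L4) to $\psi-\I_dg$.
\end{proof}

Next we record a localised and relative form of the Fisher information estimate in \cite{W12}. It is stated on the dilated domains $\Omega_r\defs(\Omega-x_0)/r$, $r\in(0,1]$. By scaling, the constants in (L1), (L4) and in the trace and Gagliardo--Nirenberg inequalities on $\Omega_r$ can be chosen independently of $r$.

\begin{lem}\label{fisher}
Let $V,\Psi>0$ belong to $C^{2,1}$ together with their gradients, and let them solve
\[
V_t=d\Delta V+\rho V+h,\qquad\Psi_t=d\Delta\Psi+\rho\Psi\qquad\text{in }\Omega_r.
\]
Put $\phi\defs\ln\frac V\Psi$, $b\defs\nabla\ln\Psi$, $J\defs\frac12V|\nabla\phi|^2$ and
\[
\mathcal R[h]\defs\nabla\phi\cdot\nabla h-h\,b\cdot\nabla\phi-\frac h2|\nabla\phi|^2.
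\]
If $|b|+|\nabla b|\le1$ and $\zeta=\zeta(x,t)\in[0,1]$ is $C^1$, then
\[
\ddt\int J\zeta^4+\frac1C\int V\big(|D^2\phi|^2+|\nabla\phi|^4\big)\zeta^4\le C\int J\zeta^2+\int\mathcal R[h]\zeta^4,
\]
where $C$ depends only on $\Omega$, $d$, $\rho$ and $\|\zeta\|_{C^1}$.
\end{lem}
\begin{proof}
We have $\nabla V=V(\nabla\phi+b)$ and $\phi_t=d\Delta\phi+d|\nabla\phi|^2+2d\,b\cdot\nabla\phi+h/V$. Bochner's formula therefore gives
\begin{align}\label{bochner}
J_t=d\Delta J+\rho J-dV|D^2\phi|^2+2dV\,\nabla\phi\cdot(\nabla b)\nabla\phi+\mathcal R[h].
\end{align}
An integration by parts shows
\[
\int V|\nabla\phi|^4\zeta^4=\int|\nabla\phi|^2\nabla\phi\cdot(\nabla V-Vb)\zeta^4\le C\int V\big(|D^2\phi||\nabla\phi|^2\zeta^4+|\nabla\phi|^3\zeta^3\big),
\]
and hence, by Young's inequality,
\begin{align}\label{quartic}
\int V|\nabla\phi|^4\zeta^4\le C\int V|D^2\phi|^2\zeta^4+C\int J\zeta^2.
\end{align}
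On the boundary, $\partial_\nu J\le CJ$ by \cite[Lemma~4.2]{MS}. With the $W^{1,1}$ trace inequality, this yields
\[
\int\zeta^4\Delta J\le C\int(|\nabla J|+J)\zeta^3\le C\int V\big(|D^2\phi|+|\nabla\phi|^2\big)\zeta^2\cdot|\nabla\phi|\zeta+C\int J\zeta^2.
\]
Multiply \eqref{bochner} by $\zeta^4$, integrate, and use Young's inequality and \eqref{quartic}.
\end{proof}

\section{Local energy estimates for consumption systems with sources}\label{sec:3}
In this section we fix $d>0$ and consider
\begin{align}\label{S}
u_t=\Delta u-\nabla\cdot(u\nabla v)+F,\qquad v_t=d\Delta v-uv+g\qquad\text{in }\Omega\times I,
\end{align}
where $I$ is a compact interval and $u,v,\nabla v\in C^{2,1}(\Ombar\times I)$. We assume that, for some $K\ge2$,
\begin{align}\label{K}
u\ge0,\quad0\le v\le K,\quad\sup_I\io u\le K,\quad|F|\le K(1+u),\quad\|g\|_{L^q(\Omega\times I)}\le K.
\end{align}
Our goal is the following estimate.

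\begin{prop}\label{reg}
For all $K\ge2$ and $\tau\in(0,1]$ there is $C(K,\tau)$ such that \eqref{S} and \eqref{K} with $I=[t_0-\tau,t_0]$ imply $\|u(\cdot,t_0)\|_{L^\infty(\Omega)}\le C(K,\tau)$.
\end{prop}

Unless stated otherwise, the constants $C$ and $c$ in this section depend only on $\Omega$ and $d$. We write $A\lesssim B$ for $A\le K^cB$. For cylinders $Q_r(P)\subset\Omega\times I$ we set
\[
m(r)\defs r^{-n}\iint_{Q_r}u,\qquad\omega(r)\defs\min_{a\in\R}r^{-n-2}\iint_{Q_r}|v-a|,\qquad\lambda(r)\defs m(r)+\omega(r)+r,
\]
and write $\lambda(P,r)$ if the centre matters.

By \emph{scaled variables} we mean the functions $(r^2u,v,r^4F,r^2g)(x_0+rx,t_0+r^2t)$, again called $(u,v,F,g)$. They solve \eqref{S} in $\Omega_r\times[-1,0]$. The cylinder $Q_r$ becomes $Q_1$, and for some $a\in[0,K]$,
\begin{align}\label{scaled}
\iint_{Q_1}u=m(r),\quad\iint_{Q_1}|v-a|=\omega(r),\quad|F|\le Kr^2(u+r),\quad\|g\|_{L^q}\le Kr.
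\end{align}

We begin with a local entropy estimate, in which $\lambda$ need not be small. As in \cite{CG,SWY1,SWY2}, the signal is shifted by a constant. This also lets us handle $g$ without differentiating it.

\begin{lem}\label{entropy}
In scaled variables, with $\lambda=\lambda(r)$,
\[
\iint_{Q_{1/2}}\Big(\frac u\lambda\Big)^{1+\frac2n}+\frac1\lambda\iint_{Q_{1/2}}(1+u)|\nabla v|^2\lesssim1.
\]
\end{lem}
\begin{proof}
Test the second equation with $v-a$ times the square of a cut-off function. By \eqref{scaled}, this gives $\iint_{Q_{3/4}}|\nabla v|^2\lesssim\lambda$. Testing with $v$ in place of $v-a$ and discarding $-uv^2$ gives $\iint_{Q_{3/4}}|\nabla v|^2\lesssim1$. Therefore
\begin{align}\label{cacc}
\iint_{Q_{3/4}}\big((1+\lambda)|\nabla v|^2+g^2\big)\lesssim\lambda.
\end{align}

Let $\zeta$ be a cut-off function that equals $1$ in $Q_{1/2}$ and vanishes outside $Q_{3/4}$. Apply Lemma~\ref{fisher} with $V=v+\frac12$, $\Psi=1$, $\rho=0$ and $h=g-uv$. We have
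\[
\mathcal R[-uv]\le-\frac vV\nabla u\cdot\nabla v-\frac{u|\nabla v|^2}{2V},\qquad
\int\mathcal R[g]\zeta^4\le C\int|g|\big((|D^2\phi|+|\nabla\phi|^2)\zeta^4+|\nabla\phi|\zeta^3\big).
\]
Since $V\ge\frac12$, Young's inequality leads to
\begin{align}\label{e1}
\ddt\int J\zeta^4+\int\frac{u|\nabla v|^2}{2V}\zeta^4\le-\int\frac vV\nabla u\cdot\nabla v\,\zeta^4+C\int(|\nabla v|^2+g^2)\zeta^2.
\end{align}

Put $U\defs u+\lambda$ and $\ell\defs1+\ln\frac U\lambda\ge1$, so that $|F|\le KU$. Testing the first equation with $(\ell+1)\zeta^4$, we find
\begin{align}\label{e2}
\ddt\int U\ell\zeta^4+\int\frac{|\nabla u|^2}U\zeta^4
&=\int\frac uU\nabla u\cdot\nabla v\,\zeta^4-\int(\ell+1)(\nabla u-u\nabla v)\cdot\nabla\zeta^4\notag\\
&\quad+\int\big(U\ell(\zeta^4)_t+(\ell+1)F\zeta^4\big)\notag\\
&\le\int\Big(\frac uU\nabla u\cdot\nabla v+\frac{|\nabla u|^2}{4U}+\frac{u|\nabla v|^2}{8V}\Big)\zeta^4+CK\int U\ell^2\zeta^2.
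\end{align}
The square of $\frac uU-\frac vV=\frac1{2V}-\frac\lambda U$ is at most $\frac1{2V}+\frac\lambda U$. Hence
\[
\Big(\frac uU-\frac vV\Big)\nabla u\cdot\nabla v\le\frac{|\nabla u|^2}{2U}+\frac{u|\nabla v|^2}{4V}+\lambda|\nabla v|^2.
\]
We add \eqref{e1} and \eqref{e2}, integrate in time and use \eqref{cacc}. With $W\defs U/\lambda$, this gives
\[
X\defs1+\sup_t\int W\zeta^4+\iint\Big(\frac{|\nabla W|^2}W+\frac{u|\nabla v|^2}\lambda\Big)\zeta^4\lesssim1+\iint W\ell^2\zeta^2.
\]

Note that $\iint_{Q_1}W\le C$. The Gagliardo--Nirenberg inequality, applied to $\sqrt W\zeta^2$, yields
\[
Y\defs\iint(W\zeta^4)^{1+\frac2n}\le CX^{1+\frac2n}.
\]
With $\vartheta\defs\frac n{2(n+2)}$, H\"older's inequality shows
\[
\iint W\ell^2\zeta^2\le C\iint W^{1+\frac{2\vartheta}n}\zeta^2\le CY^\vartheta\Big(\iint_{Q_1}W\Big)^{1-\vartheta}\le CX^{\frac12}.
\]
Thus $X\lesssim1$ and $Y\lesssim1$, and the claim follows together with \eqref{cacc}.
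\end{proof}

For small $\lambda$, Lemma~\ref{entropy} makes the taxis flux superlinear in $\lambda$. We can then compare with the heat equation.

\begin{lem}\label{epsreg}
There is $c>0$ such that $\lambda(P,r)\le K^{-c}$ implies $\osc_{Q_{r/2}(P)}v\lesssim\lambda(P,r)$.
\end{lem}
\begin{proof}
We use scaled variables and assume $\lambda=\lambda(r)\le1$. Splitting at $u=\lambda^{3/4}$ and using Lemma~\ref{entropy}, we obtain
\[
\iint_{Q_{1/2}}u|\nabla v|\le\lambda^{\frac34}\iint_{Q_{1/2}}|\nabla v|+\Big(\iint_{Q_{1/2}}u|\nabla v|^2\Big)^{\frac12}\Big(\lambda^{-\frac3{2n}}\iint_{Q_{1/2}}u^{1+\frac2n}\Big)^{\frac12}\lesssim\lambda^{1+\frac1{4n}}.
\]
With starting time $-1$, let
\[
u_1\defs\I_1\big(\one_{Q_{1/2}}F-\nabla\cdot(\one_{Q_{1/2}}u\nabla v)\big),\qquad v_1\defs\I_d\big(\one_{Q_1}(g-uv)\big).
\]
By (L1) and \eqref{scaled}, $\|u_1\|_{L^1}\lesssim\lambda^{1+\frac1{4n}}$ and $\|v_1\|_{L^1}\lesssim m(r)+r$. Moreover, (L4) applies to $u-u_1$ and $v-v_1-a$ in $Q_{1/2}$. For $\theta\le\frac14$, it gives
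\[
m(\theta r)\le C\theta^2m(r)+C\theta^{-n}\|u_1\|_{L^1},\qquad\omega(\theta r)\le C\theta^\alpha\omega(r)+C\theta^{-n-2}\|v_1\|_{L^1}.
\]
Fix $\theta$ so small that, for some $A$ with $1\le A\lesssim1$,
\[
m(\theta r)\le\tfrac14m(r)+A\lambda(r)^{1+\frac1{4n}},\qquad\omega(\theta r)\le\tfrac14\omega(r)+A(m(r)+r).
\]
Then $\Phi(r)\defs m(r)+r+\frac{\omega(r)}{4A}$ satisfies $\Phi\le\lambda\le4A\Phi$. If $\Phi(r)\le K^{-c}$ with $c$ large, we get
\[
\Phi(\theta r)\le\tfrac12\Phi(r)+A\big(4A\Phi(r)\big)^{1+\frac1{4n}}\le\tfrac34\Phi(r),
\]
and this step can be iterated.

We return to the original variables. For $P'\in Q_{r/2}(P)$ we have $\lambda(P',\frac r2)\le2^{n+2}\lambda(P,r)$. After enlarging $c$, it follows that
\[
\lambda(P',\theta^jr/2)\lesssim(\tfrac34)^j\lambda(P,r)\qquad\text{for all }j\ge0.
\]
Let $a_j$ be minimisers in the definition of $\omega$ for these cylinders, and let $a$ be one for $Q_r(P)$. Then $|a_0-a|\lesssim\lambda(P,r)$ and $|a_{j+1}-a_j|\lesssim(\frac34)^j\lambda(P,r)$. Since $a_j\to v(P')$, we conclude that $|v(P')-a|\lesssim\lambda(P,r)$.
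\end{proof}

Only a bounded amount of signal is available for consumption. This forces either $v$ or $\lambda$ to be small at one of boundedly many scales.

\begin{lem}\label{cont}
For all $K\ge2$ and $\eps,\tau\in(0,1]$ there is $r_*=r_*(K,\eps,\tau)\in(0,\tau)$ such that $\osc_{Q_{r_*}(P)}v\le\eps$ whenever $Q_\tau(P)\subset\Omega\times I$.
\end{lem}
\begin{proof}
In this proof, constants may depend on $K$ and $\tau$. Let $r_j\defs2^{-j}\tau$ and suppose that
\begin{align}\label{neither}
\sup_{Q_{r_j}}v>\eps\quad\text{and}\quad\lambda(r_j)>\eps\qquad\text{for }0\le j\le N.
\end{align}
By Lemma~\ref{epsreg} and since $\eps$ is arbitrary, it suffices to bound $N$ in terms of $K$, $\eps$ and $\tau$.

Put $\Gamma(y,s)\defs G(x_0,y,d(t_0-s))$. Duhamel's formula, $v(P)\ge0$ and Lemma~\ref{psi} give
\[
\int_{t_0-\tau^2}^{t_0}\io\Gamma uv\le C.
\]
Let $\delta\in(0,\frac12)$. For $j\le N$ with $r\defs r_j\le\delta^2\tau$, set
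\[
R\defs\frac r\delta,\qquad\mu_j\defs\int_{t_0-R^2}^{t_0-\delta r^2}\io\Gamma uv.
\]
These time intervals have bounded overlap, so $\sum_j\mu_j\le C(\delta)$.

With starting time $t_0-R^2$, let $\Pi\defs\I_d(uv)$ and $\psi\defs v+\Pi$. By Lemma~\ref{psi},
\[
0\le\Pi\le\psi\le C\qquad\text{and}\qquad\osc_{Q_r}\psi\le C\delta^\alpha.
\]
If $\delta$ is small in terms of $\eps$, then \eqref{neither} gives $\psi\ge\frac\eps2$ in $Q_r$. The semigroup property shows that $\io\Gamma\Pi\le\mu_j$ at all times $t\in(t_0-R^2,t_0-\delta r^2)$. Let $Q'\defs Q_r\cap\{t<t_0-\delta r^2\}$. By (L3),
\begin{align}\label{good}
r^{-n}\iint_{Q'}uv+r^{-n-2}\iint_{Q'}\Pi\le C(\delta)\mu_j.
\end{align}
Call $j\in\{1,\dots,N\}$ \emph{good} if $r_j\le\delta^2\tau$ and the right-hand side of \eqref{good} is at most $\delta$. The number of other indices is bounded by some $N_0(\delta)$.

Let $j$ be good. Then $\iint_{Q_r}\Pi\le C\delta r^{n+2}$, and so $\omega(r)\le C\delta^\alpha$. The set
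\[
E\defs(Q_r\setminus Q')\cup\big(Q_r\cap\{\Pi>\tfrac\eps4\}\big)
\]
has measure at most $C\frac\delta\eps r^{n+2}$, and $v\ge\frac\eps4$ in $Q_r\setminus E$. Outside $E$ we use \eqref{good}. On $E$ we use H\"older's inequality and Lemma~\ref{entropy} at radius $2r$. This yields
\[
m(r)\le\frac{4\delta}\eps+C\Big(\frac\delta\eps\Big)^{\frac2{n+2}}\lambda(2r).
\]
Since $r\le\delta$ and $\lambda(2r)>\eps$, we can fix $\delta$ so small that $\lambda(r_j)\le\frac12\lambda(r_{j-1})$ for all good $j$. For the other indices, $\lambda(r_j)\le2^{n+2}\lambda(r_{j-1})$. Finally, $\lambda(r_0)\le C$ by \eqref{K}. Thus
\[
\eps<\lambda(r_N)\le C2^{(n+3)N_0-N},
\]
which bounds $N$.
\end{proof}

The weighted $L^p$ estimate of \cite{Tao} requires a small signal. The following variant only requires small local oscillation.

\begin{lem}\label{tao}
There are $\eps_0,c>0$ with the following property. If $r\in(0,1]$, $[t_0-r^2,t_0]\subset I$ and $\osc_{Q_r(x_0,t_0)}v\le\eps_0$ for all $x_0\in\Ombar$, then
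\[
\|u(\cdot,t_0)\|_{C^{1/2}(\Ombar)}+\|\nabla v(\cdot,t_0)\|_{L^\infty(\Omega)}\le(K/r)^c.
\]
\end{lem}
\begin{proof}
Averaging $v(\cdot,t_0)$ over $B_r(x)\cap\Omega$ with a smooth weight, we obtain $v_*\in C^1(\Ombar)$ with $|\nabla v_*|\le CK/r$ and $|v-v_*|\le\eps_0$ in $\Omega\times[t_0-r^2,t_0]$. Let $\eps_0\le\frac12$ and
\[
p\defs2q,\qquad\eta\defs v-v_*+\eps_0\in[0,2\eps_0],\qquad\varphi\defs1+\frac{\eta^2}{2\eps_0}.
\]
As a function of $\eta$, $\varphi$ satisfies $1\le\varphi\le2$, $0\le\varphi'\le2$ and $\varphi''=1/\eps_0$. We integrate by parts and discard $-u^{p+1}v\varphi'\le0$ to find
\begin{align*}
&\ddt\io u^p\varphi+p(p-1)\io u^{p-2}|\nabla u|^2+\frac d{\eps_0}\io u^p\nabla\eta\cdot(\nabla\eta+\nabla v_*)\\
&\qquad\le c_1\io\big(u^{p-1}|\nabla u|+u^p|\nabla\eta|\big)\big(|\nabla\eta|+|\nabla v_*|\big)+2\io\big(pu^{p-1}|F|+u^p|g|\big),
\end{align*}
where $c_1$ depends only on $p$ and $d$. Fix $\eps_0$ so small that Young's inequality absorbs all terms containing $\nabla\eta$. Then $y\defs1+\io u^p\varphi$ satisfies
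\[
y'+\|u^{p/2}\|_{W^{1,2}}^2\le(K/r)^cy+2\io u^p|g|.
\]
By the Gagliardo--Nirenberg inequality, $q>n$ and $\io u\le K$, there is $\vartheta>0$ such that
\[
2\io u^p|g|\le\tfrac12\|u^{p/2}\|_{W^{1,2}}^2+C\big(1+\|g\|_{L^q(\Omega)}^2\big)y,\qquad y^{1+\vartheta}\lesssim1+\|u^{p/2}\|_{W^{1,2}}^2.
\]
Hence
\[
y'+K^{-c}y^{1+\vartheta}\le\big((K/r)^c+C\|g\|_{L^q(\Omega)}^2\big)y.
\]
If $\tau\le r^2$ is a sufficiently high power of $r/K$, the bracket has integral at most $1$ over $(t_0-\tau,t_0)$. An ODE comparison then bounds $y$ by a power of $K/r$ on $[t_0-\frac\tau2,t_0]$.

Consequently, $\|g-uv\|_{L^q}$ is bounded by such a power on this interval. By (L1), so is $\|\nabla v\|_{L^\infty}$ on $[t_0-\frac\tau4,t_0]$. Interpolation in (L1) shows that $e^{t\Delta}\nabla\cdot$ maps $L^p$ to $C^{1/2}$ with norm at most $Ct^{-\frac34-\frac n{2p}}$, which is integrable since $p>2n$. Duhamel's formula for $u$ completes the proof.
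\end{proof}

\begin{proof}[Proof of Proposition~\ref{reg}]
Combine Lemma~\ref{cont} for $\eps=\eps_0$ with Lemma~\ref{tao}.
\end{proof}

\section{Global classical solutions in all dimensions}\label{sec:4}
We return to \eqref{P} under the hypotheses of Theorem~\ref{T1}. After multiplying $t$, $u$, $v$ and $w$ by positive constants, we may assume that
\[
D_u=\chi_u=\gamma_v=\mu_v=1.
\]
From now on, constants may depend on $\Omega$, $f$ and the parameters, but not on the solution.

\begin{lem}\label{local}
There are $\tmax\in(0,\infty]$ and a unique classical solution of \eqref{P} on $[0,\tmax)$ which is continuous in time with values in the space in \eqref{init}. It is nonnegative, and $u,v,w,z,\nabla v,\nabla w\in C^{2,1}(\Ombar\times(0,\tmax))$. If $\tmax<\infty$, then one of its components is unbounded.
\end{lem}
\begin{proof}
This is the standard local theory for triangular systems \cite{Amann}, stated for \eqref{P} in \cite[Lemma~3.1]{FLM}. The fixed point argument behind it uses only that $f$ is locally Lipschitz. The regularity of $\nabla v$ and $\nabla w$ follows from Schauder estimates \cite{LSU}.
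\end{proof}

Integrating the first three equations gives
\begin{align}\label{mass}
\overline u'=\beta_u-\delta_u\overline u-\gamma_u\overline{uv},\qquad\overline v'=\rho_v\overline v-\overline{uv}+\overline w,\qquad\overline w'=\gamma_w\overline{uv}-\alpha_w\overline{wz}-\mu_w\overline w.
\end{align}
Thus $\gamma_w\overline u+\gamma_u\overline w$ is bounded and $\overline v$ grows at most exponentially. These $L^1$ bounds already control the signals. In the next two lemmas, $\tau\in(0,1]$ and $[t_0-\tau,t_0]\subset(0,\tmax)$.

\begin{lem}\label{signals}
If $\io(v+w)\le K$ on $[t_0-\tau,t_0]$, then
\[
\|v\|_{L^\infty(\Omega\times(t_0-\tau/2,t_0))}+\|w\|_{L^q(\Omega\times(t_0-\tau/2,t_0))}\le C(\tau)K.
\]
\end{lem}
\begin{proof}
The function $Y\defs w+\gamma_wv$ satisfies
\[
v_t-D_v\Delta v\le CY,\qquad Y_t-D_w\Delta Y\le\gamma_w(D_v-D_w)\Delta v+CY.
\]
Let $\xi=\xi(t)\in[0,1]$ be a smooth cut-off function vanishing at the starting time $t_1\ge t_0-\tau$. By comparison,
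\[
0\le\xi v\le C(\xi)\I_{D_v}Y,\qquad0\le\xi Y\le C(\xi)\I_{D_w}Y+\gamma_w(D_v-D_w)\Delta\I_{D_w}(\xi v).
\]
Let $1\le p<p_1<\infty$ with $\frac1p-\frac1{p_1}<\frac2{n+2}$. By (L1) and (L2), first $\|\xi v\|_{L^{p_1}}$ and then $\|\xi Y\|_{L^{p_1}}$ is at most $C(\xi)\|Y\|_{L^p}$. Starting from $p=1$, finitely many such steps on shrinking time intervals bound $Y$ in $L^q$. One more use of the inequality for $\xi v$ bounds $v$ in $L^\infty$.
\end{proof}

Now Proposition~\ref{reg} can be applied to the two subsystems in turn.

\begin{lem}\label{smooth}
\begin{enumerate}[(a)]
\item If $\io(u+v+w)\le K$ on $[t_0-\tau,t_0]$, then $u+v+w\le C(K,\tau)$ at time $t_0$.
\item If $w$, $uv$ and $\io z$ are at most $K$ on $[t_0-\tau,t_0]$, then $z\le C(K,\tau)$ at time $t_0$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The pair $(u,v)$ solves \eqref{S} with $F=\beta_u-\delta_uu-\gamma_uuv$ and $g=\rho_vv+w$. By Lemma~\ref{signals}, \eqref{K} holds on $[t_0-\frac\tau2,t_0]$ with a larger constant. Proposition~\ref{reg} therefore bounds $u$ on $[t_0-\frac\tau4,t_0]$. On this interval $w_t\le D_w\Delta w+C(K,\tau)$, so (L1) bounds $w(\cdot,t_0)$.

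(b) After multiplying $t$, $z$ and $w$ by constants, $(z,w)$ solves \eqref{S}. Here $F$ is a multiple of $(\alpha_zf(w)-\delta_z)z$ and $g$ is a multiple of $\gamma_wuv-\mu_ww$. Apply Proposition~\ref{reg}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Suppose that $\tmax<\infty$. By \eqref{mass} and Lemma~\ref{smooth}(a), $u$, $v$ and $w$ are bounded. Then $f(w)$ is bounded, and so is $\io z$ by Gronwall's lemma. Lemma~\ref{smooth}(b) bounds $z$, contradicting Lemma~\ref{local}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C3}]
Approximate the data as in \cite[Section~5]{FLM}, and solve \eqref{P} itself for the approximate data by Theorem~\ref{T1}. This is the choice $\sigma_\eps=\operatorname{id}$ in the notation of that paper, which the estimates of \cite[Section~3]{FLM} admit. Their truncation is needed only to make the approximate solutions global. Thus \cite[Lemmas~5.2--5.4 and~5.6]{FLM} apply, and a subsequence converges to a weak solution.

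The masses of all components are bounded on finite time intervals, uniformly in the approximation, by \cite[Lemma~3.2]{FLM}. Lemma~\ref{smooth} gives uniform $L^\infty$ bounds on compact subintervals of $(0,\infty)$. Parabolic H\"older and Schauder estimates \cite{LSU} then give convergence in $C^{2,1}_{\mathrm{loc}}(\Ombar\times(0,\infty))$.
\end{proof}

\section{Boundedness and exponential growth}\label{sec:5}
In this section, ``for large $t$'' allows a threshold that depends on the solution. The constants remain independent of it. By \eqref{mass},
\begin{align}\label{absorb}
\io u+\io w+\int_{t-1}^t\io uv\le C\qquad\text{for large }t.
\end{align}
The alternative in Theorem~\ref{T2} is already visible at the level of masses.

\begin{lem}\label{dich}
There is $\Lambda\ge0$ such that $e^{-\rho_vt}v\to\Lambda$ in $L^1(\Omega)$ as $t\to\infty$. We have $\Lambda>0$ if and only if $\gamma_u\overline v-\overline u>\beta_u/\rho_v$ at some time. If $\Lambda=0$, then $\overline v\le C$ for large $t$.
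\end{lem}
\begin{proof}
By \eqref{mass}, $y\defs\gamma_u\overline v-\overline u$ solves $y'=\rho_vy+h$, where $h\defs(\rho_v+\delta_u)\overline u+\gamma_u\overline w-\beta_u$ is bounded and $h\ge-\beta_u$. Hence
\[
y(t)=\gamma_u\Lambda e^{\rho_vt}-\int_t^\infty e^{\rho_v(t-s)}h(s)\,\mathrm ds
\]
for some $\Lambda\in\R$, and $\Lambda\ge0$ because $y$ is bounded below. If $\Lambda=0$, then $y\le\beta_u/\rho_v$ at all times. Otherwise $y\to\infty$.

The function $e^{-\rho_vt}v$ solves a heat equation whose source $e^{-\rho_vt}(w-uv)$ lies in $L^1(\Omega\times(0,\infty))$. It therefore converges in $L^1(\Omega)$ to the limit $\Lambda$ of its mean.
\end{proof}

In the next two lemmas we assume $\Lambda>0$. We put $M(t)\defs\Lambda e^{\rho_vt}$ and, for a given large $t_0$, $M\defs M(t_0)$. By Lemma~\ref{signals}, $(u,v)$ satisfies \eqref{S} and \eqref{K} on $[t_0-3,t_0]$ with $K=CM$. Lemma~\ref{entropy} with $r=1$ and a covering argument give
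\begin{align}\label{poly}
\|u(1+v)\|_{L^{1+2/n}(\Omega\times(t_0-2,t_0))}\le M^c.
\end{align}

Macrophages are removed at a rate of order $M$, except in the small region where $v$ is depleted. The main point of the next proof is that little mass can stay in that region.

\begin{lem}\label{excess}
Let $\Lambda>0$. For every $k\ge0$ there are $A,C>0$ such that for large $t_0$, with $L\defs A/M$,
\begin{align}\label{Ak}
\sup_{[t_0-1,t_0]}\io(u-L)_++\int_{t_0-1}^{t_0}\io(u-L)_+v\le CM^{-k}.
\end{align}
\end{lem}
\begin{proof}
For $k=0$ this follows from \eqref{absorb}. We assume it for some $k$ and prove it for $k+\sigma$, where $\sigma\defs\frac1{n+2}$. Constants may depend on $k$. Put $E\defs M^{-k+\sigma}$.

After enlarging $A$, we may assume that $A\ge8\beta_u/\gamma_u$ and that $Z\defs u(1+v)\one_{\{u>L\}}$ has integral at most $CM^{-k}$ over $\Omega\times(t_0-2,t_0)$. Interpolating with \eqref{poly}, we fix $p>1$ so close to $1$ that
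\begin{align}\label{Z}
\|Z\|_{L^p}+M^{-k/p}\le CM^{-k+\sigma/2}\le\frac{CE}{\ln M}.
\end{align}
Let $\pi$ be a smooth convex function with $\pi=0$ on $[0,L]$ and $\pi'=1$ on $[2L,\infty)$. Writing $\pi$ for $\pi(u)$, we have
\[
(u-2L)_+\le\pi\le(u-L)_+,\qquad0\le u\pi'-\pi\le2L\pi'.
\]

\emph{Step 1: Decomposition of the signal.}
Let $w_1$ solve
\[
w_{1t}=D_w\Delta w_1+\gamma_w\pi v-(\alpha_wz+\mu_w)w_1,\qquad w_1(\cdot,t_0-2)=0.
\]
Then $0\le w_1\le\gamma_w\I_{D_w}Z$. The difference $w-w_1$ solves the same equation with source $\gamma_w(u-\pi)v\in[0,C]$ and with bounded initial mass. Hence $0\le w-w_1\le C$ on $[t_0-1,t_0]$.

For $\tau\le\frac14$ put $t_j\defs t_0-(5-j)\tau$, $j=1,\dots,4$. Let $\kappa$ solve
\[
\kappa_t=D_v\Delta\kappa+\rho_v\kappa+(u-\pi)v-(w-w_1),\qquad\kappa(\cdot,t_1)=\tfrac3{16}.
\]
Its source is bounded. We can therefore fix $\tau$, independently of $t_0$, such that $\frac18\le\kappa\le\frac14$ and $M(t)\ge\frac78M$ on $[t_1,t_0]$. By (L1) and (L2), $|\nabla\kappa|\le C$ and $\|\Delta\kappa\|_{L^{p'}}\le C$, where $p'=\frac p{p-1}$. The function $V\defs v+\kappa$ solves
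\[
V_t=D_v\Delta V+\rho_vV+h,\qquad h\defs w_1-\pi v.
\]

Let $\Psi_t=D_v\Delta\Psi+\rho_v\Psi$ with $\Psi(\cdot,t_1)=V(\cdot,t_1)$, and define $\phi$, $b$, $J$ and $\mathcal R$ as in Lemma~\ref{fisher}. Since $\|h\|_{L^1}\le CM^{-k}$ and $\|h\|_{L^p}\le CE$,
\begin{align}\label{rem}
\sup_{[t_1,t_0]}\io|V-\Psi|\le CM^{-k},\qquad\|\Delta(V-\Psi)\|_{L^p}\le CE.
\end{align}
By Lemma~\ref{dich} and smoothing, $\|\Psi(\cdot,t)-M(t)\|_{C^2(\Ombar)}=o(M)$ uniformly for $t\in[t_2,t_0]$. For large $t_0$, on this interval we thus have
\[
\Psi\ge\tfrac34M,\qquad|b|+|\nabla b|\le1,\qquad|\Delta\Psi|\le\tfrac{\gamma_u}{16}M.
\]
Let $H(t)\defs\{x\in\Omega:v(x,t)<\frac M2\}$. On $H(t)$ we have $\Psi-V\ge\frac M8$. Outside $H(t)$, $u>L$ implies $Z\ge\frac A2$. Hence
\begin{align}\label{holes}
|H(t)|\le CM^{-k-1}\ \text{ for }t\in[t_2,t_0],\qquad\big|\{u>L\}\cap(\Omega\times(t_2,t_0))\big|\le CM^{-k}.
\end{align}

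\emph{Step 2: The truncated relative energy.}
Define $S$ by $S(0)=S'(0)=0$ and $S''(u)=\pi'(u)/u$. We first claim that
\begin{align}\label{lower}
\int_{t_2}^{t_0}\io\Big(J+\frac{|\nabla w_1|^2}{1+w_1}+S+S'+Z+w_1\Big)\le CE.
\end{align}
For $J$, integrate the identity
\[
\ddt\io(V\phi-V+\Psi)+2D_v\io J=\rho_v\io(V\phi-V+\Psi)+\io h\phi
\]
from $t_1$, where the nonnegative integrand $V\phi-V+\Psi$ vanishes. Here $|\phi|\le C\ln M$, because $\frac18\le V,\Psi\le CM$.

For the second term, test the equation for $w_1$ with $\ln(1+w_1)$. The mass bound for $w_1$ gives $\|\ln(1+w_1)\|_{L^{p'}}\le C$, and \eqref{Z} applies.

For $S$ and $S'$, note that $0\le S+S'\le(1+u)\ln_+\frac uL$ and $\|\ln_+\frac uL\|_{L^{p'}}\le C\ln M$. Then use \eqref{Z} and \eqref{holes}. The last two terms are immediate, so \eqref{lower} holds.

The equation for $u$ gives
\[
\ddt\io S+\io\frac{\pi'|\nabla u|^2}u\le\io\nabla\pi\cdot\nabla v+\beta_u\io S'.
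\]
We add the inequality of Lemma~\ref{fisher} with $\zeta=1$. Since $\nabla v=V(\nabla\phi+b)-\nabla\kappa$,
\begin{align*}
\nabla\pi\cdot\nabla v+\mathcal R[-\pi v]
&=\nabla\pi\cdot(\kappa\nabla\phi-\nabla\kappa)+V\nabla\pi\cdot b\\
&\quad+\pi\nabla\phi\cdot(\nabla\kappa-\kappa b)-\pi\Big(V-\frac v2\Big)|\nabla\phi|^2.
\end{align*}
The last term is at most $-\frac12\pi V|\nabla\phi|^2$. As $u\pi'\le\pi+2L$ and $\kappa^2\le\frac V4$, the first is at most
\[
\frac{\pi'|\nabla u|^2}{2u}+u\pi'\big(\kappa^2|\nabla\phi|^2+|\nabla\kappa|^2\big)\le\frac{\pi'|\nabla u|^2}{2u}+\frac14\pi V|\nabla\phi|^2+C(J+Z).
\]
We integrate the second term by parts, using $b\cdot\nu=0$. The second and third terms then contribute at most
\[
C\io\pi V(1+|\nabla\phi|)\le\frac14\io\pi V|\nabla\phi|^2+C\io Z.
\]
Finally, Young's inequality gives $\mathcal R[w_1]\le\frac{|\nabla w_1|^2}{1+w_1}+w_1+CJ$. Altogether, on $(t_2,t_0)$,
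\[
\ddt\io(S+J)+\frac12\io\frac{\pi'|\nabla u|^2}u\le C\io\Big(J+\frac{|\nabla w_1|^2}{1+w_1}+S'+Z+w_1\Big).
\]
Multiplying by a cut-off function in time and using \eqref{lower}, we see that $\varphi\defs(\sqrt u-\sqrt{2L})_+$ satisfies
\[
\int_{t_3}^{t_0}\|\varphi\|_{W^{1,2}(\Omega)}^2\le CE.
\]

\emph{Step 3: The gain.}
Outside $H(t)$ we have $\pi\le\frac2MZ$. On $H(t)$ we use $\pi\le2\varphi^2+4L$ and the embedding $W^{1,2}\hookrightarrow L^{2+4/n}$. By \eqref{holes},
\begin{align}\label{gain}
\int_{t_3}^{t_0}\io\pi\le\int_{t_3}^{t_0}\Big(\frac2M\io Z+C|H|^{2\sigma}\|\varphi\|_{W^{1,2}}^2+4L|H|\Big)\le CM^{-2\sigma}E=CM^{-k-\sigma}.
\end{align}
Now test the equation for $u$ with $\pi'(u)$. The taxis term equals $-\io(u\pi'-\pi)\Delta v$, so
\[
\ddt\io\pi\le\io\pi'\big(2L|\Delta v|+\beta_u-\gamma_uuv\big).
\]
We have $2L|\Delta\Psi|+\beta_u\le\frac{\gamma_uA}4$, and this is at most $\frac{\gamma_u}2uv$ on $\{u>L\}\setminus H$. Since $u\pi'\ge\pi$, it follows that
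\[
\ddt\io\pi+\frac{\gamma_u}2\io\pi v\le C|H|+2L\int_{\{u>L\}}\big(|\Delta(V-\Psi)|+|\Delta\kappa|\big).
\]
By \eqref{Z}, \eqref{rem} and \eqref{holes}, the right-hand side has time integral at most $CE/M\le CM^{-k-\sigma}$. Another cut-off in time and \eqref{gain} give
\[
\sup_{[t_4,t_0]}\io\pi+\int_{t_4}^{t_0}\io\pi v\le CM^{-k-\sigma}.
\]
Covering $[t_0-1,t_0]$ by intervals of length $\tau$ proves \eqref{Ak} for $k+\sigma$, with $2e^{\rho_v}A$ in place of $A$.
\end{proof}

Because the constants in Lemmas~\ref{epsreg} and~\ref{tao} are polynomial, this integral estimate becomes a pointwise one.

\begin{lem}\label{point}
Let $\Lambda>0$. There are $C,c>0$ such that for large $t_0$,
\[
u(\cdot,t_0)\le\frac CM\qquad\text{and}\qquad\|u(\cdot,t_0)\|_{C^{1/2}(\Ombar)}+\|\nabla v(\cdot,t_0)\|_{L^\infty(\Omega)}\le M^c.
\]
\end{lem}
\begin{proof}
Take $L=A/M$ from Lemma~\ref{excess}, with $k$ to be chosen. For large $t_0$ we have $L\le1$. Let $P=(x_0,t_0)$ and $r\le\frac14$. By \eqref{Ak},
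\[
m(r)\le Cr^2+C(k)r^{-n}M^{-k}.
\]
With starting time $t_0-r$, write $v=\psi-\I_{D_v}((u-L)_+v)$. The Duhamel term has $L^1$ norm at most $C(k)M^{-k}$. The function $\psi$ satisfies the hypotheses of Lemma~\ref{psi} with $R=\sqrt r$ and $K=CM$. Therefore
\[
\lambda(P,r)\le CMr^{\alpha/2}+C(k)r^{-n-2}M^{-k}.
\]
Choose $r=M^{-c_1}$ with $c_1$ large and independent of $k$. For all sufficiently large $k$, Lemma~\ref{epsreg} then gives $\osc_{Q_{r/2}(P)}v\le\eps_0$ for all $x_0\in\Ombar$ and large $t_0$. Lemma~\ref{tao} yields the second assertion, with $c$ independent of $k$.

At time $t_0$, interpolation now shows
\[
\|(u-L)_+\|_{L^\infty}\le C\|(u-L)_+\|_{C^{1/2}}^{\frac{2n}{2n+1}}\|(u-L)_+\|_{L^1}^{\frac1{2n+1}}\le C(k)M^{\frac{2nc-k}{2n+1}}.
\]
Fixing $k\ge2nc+2n+1$ proves the first assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
If $\Lambda=0$, then Lemma~\ref{dich}, \eqref{absorb} and Lemma~\ref{smooth}(a) give $u+v\le C$ for large $t$. If $\Lambda>0$, then Lemma~\ref{point} gives $u\le C/M(t)$, while $v\le CM(t)$. In both cases $u+uv\le C$ for large $t$. By \eqref{absorb} and (L1), also $w\le C$ for large $t$.

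On this range of $w$, the assumption on $f(0)$ gives $\alpha_zf(w)-\delta_z\le c_1w-c_2$ with $c_1,c_2>0$. By \eqref{mass}, $y\defs\overline z+\frac{c_1}{\alpha_w}\overline w$ then satisfies
\[
y'\le-\min\{c_2,\mu_w\}y+C.
\]
Hence $\overline z\le C$ for large $t$, and Lemma~\ref{smooth}(b) bounds $z$. In view of Lemma~\ref{dich}, it remains to prove the limits in (ii) when $\Lambda>0$.

Since $h\defs w-uv$ is bounded, Lemma~\ref{dich} and Duhamel's formula over $(t-1,t)$ show that $v/M(t)\to1$ uniformly. The third equation now has a bounded source, so $\nabla w$ is bounded for large $t$. Thus $\|h\|_{C^{1/2}}\le M(t)^c$ by Lemma~\ref{point}. By interpolation, $\|h\|_{C^\vartheta}\le CM(t)^{1/2}$ for some small $\vartheta>0$. The same Duhamel formula and (L2) give $\|\Delta v\|_{L^\infty}=o(M(t))$.

Consequently, $U\defs M(t)u$ solves
\[
U_t=\Delta U-\nabla v\cdot\nabla U+M(t)\big(\beta_u-(\gamma_u+o(1))U\big),
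\]
where $o(1)$ is uniform in $x$. Comparison with spatially constant sub- and supersolutions shows that $U\to\beta_u/\gamma_u$ uniformly. Since $v/M(t)\to1$, the same holds for $uv$.
\end{proof}

\end{document}
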